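\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\mst}{\mathsf{mst}}
\newcommand{\msf}{\mathsf{msf}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\HGR}{\textsf{HGR}\xspace}
\newcommand{\LS}{\textsf{LS}\xspace}

\title{A Counting Proof of the Approximation Guarantee\\ for the Multi-Vehicle Dial-a-Ride Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pooling riders saves driving, but deciding whom to pool is hard. In the Multi-Vehicle Dial-a-Ride Problem, vehicles of capacity $\lambda$ must carry $n$ riders from their origins to their destinations with the least total travel distance. Luo, Florio, Das and Guo proved that their algorithm \HGR is an $O(\sqrt{\lambda}\log n)$-approximation, and Zhao and Xiao reached the same ratio with a simpler algorithm. Both analyses rely on a structure theorem that rearranges an optimal solution into batches, and then need a second argument to handle the batches. We replace these two steps by one pigeonhole count on the unmodified optimal solution. The resulting proof is short and self-contained, and it gives the better ratio $O(\sqrt{\lambda\log n})$, both for a quadratic-time algorithm and for \HGR itself.
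\end{abstract}

\section{Introduction}\label{sec:intro}

A ride-sharing service saves distance whenever one vehicle carries several riders at once. The Dial-a-Ride Problem (DaRP) is the basic model of this saving. We are given vehicles of capacity $\lambda$, each at its own depot, and $n$ ride requests. Each rider must be taken from origin to destination without leaving the vehicle on the way, and the fleet should drive as little as possible.

\medskip
\noindent\textbf{Heuristics for DaRP.}
Large instances are often solved by inserting requests one at a time into partial routes~\cite{Tong18}, or by methods designed for the makespan objective~\cite{Zeng19}. These come with no worst-case bound on total distance; see~\cite{Luo23} for an experimental comparison.

\medskip
\noindent\textbf{Approximation Algorithms.}
For one vehicle, the algorithm of Charikar and Raghavachari~\cite{CR98}, combined with the tree embeddings of~\cite{FRT04}, has ratio $O(\sqrt\lambda\log n)$. Gupta, Hajiaghayi, Nagarajan and Ravi~\cite{GHNR10} took another route, based on a \emph{structure theorem}: at the loss of a factor $O(\log n)$, one may assume that the vehicle repeatedly collects a batch of at most $\lambda$ riders and then delivers the whole batch.

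Luo, Florio, Das and Guo~\cite{Luo23} treated several vehicles. Their main theorem says that their Hierarchical Grouping and Routing algorithm (\HGR) has ratio $O(\sqrt\lambda\log n)$ and running time $O(n^3\log\lambda+n^2\lambda^2\log\lambda)$. The proof applies the structure theorem, bisects the batches recursively, and relates the pieces to the clusters of the algorithm through Hall's theorem.

The simplest earlier proof of this ratio that we know, and the work closest to ours, is by Zhao and Xiao~\cite{ZX26a}. They regard each request as one point of a product metric, find tours through these points, and cut the tours into vehicle loads, all in $O(n^2)$ time. To bound the tours, they apply the structure theorem, decompose each batch by repeated use of the Erd\H{o}s--Szekeres theorem, and join the resulting subtours. Ratios in terms of other parameters, such as the number of locations, appear in~\cite{ZX26a,ZX26b}, and hardness results in~\cite{ZX26b}.

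Both multi-vehicle proofs thus import the factor $\log n$ from the structure theorem and then work separately for the factor $\sqrt\lambda$. This leads us to ask: \emph{can the guarantee be read directly off an optimal solution?} It can. Our \textbf{contributions} are the following.
\begin{itemize}
\item We bound the minimum spanning forest of the requests in the product metric by a pigeonhole count (Lemma~\ref{lem:count}). With a routine splitting step, this proves the guarantee from first principles. No batches, monotone subsequences, matching theorems or tree embeddings are involved.
\item The count gives the ratio $O(\sqrt{\lambda\log n})$, which saves a factor $\sqrt{\log n}$. We are not aware of this bound in earlier work, even for one vehicle.
\item Applied to one request from each cluster, the same lemma analyzes \HGR. So the theorem of~\cite{Luo23} also follows for the very algorithm that it names, with the better ratio.
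\end{itemize}

Several ingredients are borrowed. The product metric and, up to details of the splitting, Algorithm~\ref{alg:ls} are due to Zhao and Xiao~\cite{ZX26a}. The splitting is the tour partitioning of Haimovich and Rinnooy Kan~\cite{HR85}. Joining each point to its nearest predecessor and counting well-separated points is the standard analysis of the greedy online Steiner tree~\cite{IW91,AA93}, and the square root has the same origin as in Few's bound for points in a square~\cite{Few55}. What we add is to carry out this count on the odometer readings of an optimal solution, where capacity pays for the long rides and a grid limits the number of short ones.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Problem definition.}
An instance consists of a metric space $(V,d)$, a set $R$ of $n$ requests $r=(s_r,t_r)\in V\times V$, and a set $K$ of $m$ vehicles of capacity $\lambda$, where vehicle $k$ starts at its depot $p_k\in V$. Different requests and depots may share locations.

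\begin{definition}[Multi-Vehicle DaRP]
A solution assigns each request to a vehicle and gives each vehicle $k$ a walk starting at $p_k$. The walk is \textbf{feasible} if it picks up each assigned request $r$ at $s_r$, keeps it on board until dropping it at $t_r$, and never carries more than $\lambda$ requests. The goal is to find feasible walks of minimum total length. This minimum is denoted by $\OPT$.
\end{definition}

We assume $n\ge2$, and also $\lambda\le n$, since further seats are useless. Logarithms are binary, and $h=\lceil\log n\rceil$. As in~\cite{Luo23}, running times are stated for $m\le n$; otherwise add $O(nm)$.

\paragraph{Requests as points.}
We measure distances in $V\times V$ by
\[
D\big((s,t),(s',t')\big)=d(s,s')+d(t,t'),
\]
and we represent the depot of vehicle $k$ by the point $\bar p_k=(p_k,p_k)$.

\begin{definition}[Rooted Forest]
A \textbf{rooted forest} for $S\subseteq R$ is a forest on $S\cup\{\bar p_k:k\in K\}$ in which every tree contains exactly one depot, its root. The least $D$-weight of such a forest is denoted by $\msf(S)$.
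\end{definition}

The \emph{list} of a tree is the sequence $u_0,u_1,\dots,u_N$ of its vertices in depth-first preorder, so $u_0$ is the depot. The \emph{length} of the list is $\sum_{j=1}^N D(u_{j-1},u_j)$. A depth-first traversal uses each edge twice. By the triangle inequality, the lists of a minimum rooted forest for $S$ therefore have total length at most $2\,\msf(S)$.

\paragraph{Odometer readings.}
Fix an optimal solution, and let $L_k$ be the length of the walk of vehicle $k$, so that $\sum_k L_k=\OPT$. Let $k_r$ be the vehicle that serves $r$. Let $x_r\le y_r$ be the distances this vehicle has driven when it picks up and drops off $r$. The \emph{ride length} of $r$ is $\ell_r=y_r-x_r$, and we write $\ell(S)=\sum_{r\in S}\ell_r$. Each stretch of a walk belongs to at most $\lambda$ rides, so
\begin{equation}\label{eq:flow}
\sum_{r\in R}d(s_r,t_r)\le \ell(R)\le\lambda\cdot\OPT .
\end{equation}
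Two stops of a walk are no farther apart than the distance driven between them, so
\begin{equation}\label{eq:odometer}
D(r,\bar p_{k_r})\le 2y_r,
\qquad\text{and}\qquad
D(r,r')\le|x_r-x_{r'}|+|y_r-y_{r'}|\quad\text{if }k_r=k_{r'} .
\end{equation}

\section{\LS: A Simple Algorithm for DaRP}\label{sec:algo}

Requests that are close under $D$ have nearby origins and nearby destinations, so they can cheaply share a vehicle. The algorithm \emph{List and Split} (\LS), a variant of the first algorithm of~\cite{ZX26a}, lines up the requests so that neighbors are close, and serves them $\lambda$ at a time.

\begin{algorithm}[ht]
\caption{\textsc{List and Split} (\LS)}\label{alg:ls}
\begin{algorithmic}[1]
\REQUIRE Requests $R$, depots $(p_k)_{k\in K}$, capacity $\lambda$
\ENSURE One feasible walk per vehicle, together serving $R$
\STATE Compute a minimum rooted forest for $R$, and the list of each of its trees.
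\STATE Let each vehicle serve its own list block by block, as in Lemma~\ref{lem:split}.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
On every instance of the Multi-Vehicle DaRP, \LS takes $O(n^2)$ time and outputs $m$ feasible walks that serve all requests and have total length $O(\sqrt{\lambda\log n})\cdot\OPT$. In particular, it is an $O(\sqrt\lambda\log n)$-approximation.
\end{theorem}

Section~\ref{sec:count} bounds the forest of Step~1, and Section~\ref{sec:route} carries out Step~2. The proof of Theorem~\ref{thm:main} ends in Section~\ref{sec:proof}. Section~\ref{sec:hgr} then proves the same ratio for \HGR.

\section{Part (I): Counting}\label{sec:count}

Theorem~\ref{thm:main} needs the next lemma only for $S=R$ and $\mu=\lambda$. We allow subsets for use in Section~\ref{sec:hgr}.

\begin{lemma}[The Forest Cost]\label{lem:count}
If $S\subseteq R$ and $\mu\ge1$ satisfy $\ell(S)\le\mu\cdot\OPT$, then $\msf(S)\le 43\sqrt{\mu h}\cdot\OPT$.
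\end{lemma}

\begin{proof}
Order $S$ arbitrarily. Join each $r\in S$ to the $D$-nearest point among the depots and the earlier requests, and let $\rho_r$ be the weight of this edge. The edges form a rooted forest, and $\rho_r\le 2y_r\le2\,\OPT$ by~\eqref{eq:odometer}. In particular, we may assume $\OPT>0$.

Fix an integer $q\ge1$. The requests with $\rho_r\le\ell_r/q$ contribute at most $(\mu/q)\,\OPT$ to the weight of the forest. Those with $\rho_r\le 2\,\OPT/n$ contribute at most $2\,\OPT$. Every other request belongs to one of the $h$ sets
\[
S_\varepsilon=\{r\in S:\ 2\varepsilon<\rho_r\le4\varepsilon,\ \ \ell_r\le4q\varepsilon\},
\qquad \varepsilon=\OPT/2^j,\quad j=1,\dots,h .
\]
Give each $r\in S_\varepsilon$ the label
\[
(k,a,b)=\big(k_r,\ \lfloor x_r/\varepsilon\rfloor,\ \lfloor y_r/\varepsilon\rfloor\big).
\]
\emph{The labels are distinct.} By~\eqref{eq:odometer}, two requests with the same label would be at distance less than $2\varepsilon$, so the later one would have $\rho_r<2\varepsilon$.

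\noindent\emph{The labels are few.} Since $y_r\ge\rho_r/2>\varepsilon$, we have $1\le b\le L_k/\varepsilon$, which leaves at most $\OPT/\varepsilon$ pairs $(k,b)$. Since $0\le y_r-x_r\le4q\varepsilon$, we have $b-4q\le a\le b$.

Hence $|S_\varepsilon|\le 5q\,\OPT/\varepsilon$, and $S_\varepsilon$ contributes at most $4\varepsilon|S_\varepsilon|\le20q\,\OPT$. Altogether,
\begin{equation}\label{eq:tradeoff}
\msf(S)\le(\mu/q+2+20qh)\cdot\OPT .
\end{equation}

If $\mu\ge h$, take $q=\lceil\sqrt{\mu/h}\,\rceil\le2\sqrt{\mu/h}$, and the lemma follows. If $\mu<h$, use a different forest: from each depot, run a path through the requests of $S$ that its vehicle serves, in order of pickup. An edge from $(s,t)$ to $(s',t')$ weighs at most $2d(s,s')+d(s,t)+d(s',t')$. Thus $\msf(S)\le2\,\OPT+2\ell(S)\le4\mu\,\OPT\le4\sqrt{\mu h}\,\OPT$.
\end{proof}

The last paragraph of the proof serves only the improved ratio. For $O(\sqrt\lambda\log n)$, it is enough to put $\mu=\lambda$ and $q=\lceil\sqrt\lambda\,\rceil$ in~\eqref{eq:tradeoff}.

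\section{Part (II): Routing}\label{sec:route}

\begin{lemma}[The Splitting Cost]\label{lem:split}
Let $u_0,\dots,u_N$ be a list of length $\Lambda$, where $u_j=(s_j,t_j)$ and $u_0=\bar p_k$. In $O(N+\lambda)$ time one can find a feasible walk for vehicle $k$ that serves $u_1,\dots,u_N$ and has length at most
$2\Lambda+\frac2\lambda\sum_{j=1}^N d(s_j,t_j)$.
\end{lemma}

\begin{proof}
Divide $\{1,\dots,N\}$ into its $\lambda$ residue classes modulo $\lambda$, some possibly empty. Choose the class $J$ that minimizes $\sum_{j\in J}d(s_j,t_j)$; this sum is at most $\frac1\lambda\sum_{j=1}^N d(s_j,t_j)$. Cut the list just before each $u_j$ with $j\in J$, obtaining blocks of at most $\lambda$ entries. Serve the blocks in order, handling a block $u_a,\dots,u_b$ by visiting
\[
s_a,s_{a+1},\dots,s_b,\ t_a,t_{a+1},\dots,t_b .
\]
This walk starts at $s_0=p_k$ and is feasible. Its steps $s_{j-1}\to s_j$ and $t_{j-1}\to t_j$ are terms of $\Lambda$. The other steps are the one in the middle of a block and, for $a\ge1$, the one entering it. They satisfy
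\[
d(s_b,t_a)\le\sum_{j=a+1}^b d(s_{j-1},s_j)+d(s_a,t_a),
\qquad
d(t_{a-1},s_a)\le d(t_{a-1},t_a)+d(s_a,t_a).
\]
In total, each term $d(s_{j-1},s_j)$ or $d(t_{j-1},t_j)$ of $\Lambda$ is charged at most twice, each $d(s_a,t_a)$ with $a\in J$ is charged twice, and $d(s_0,t_0)=0$.
\end{proof}

\begin{example}
For $\lambda=2$, $N=4$ and $J=\{2,4\}$, the blocks are $(u_0,u_1)$, $(u_2,u_3)$ and $(u_4)$. After skipping the idle visit to $t_0$, the walk is $\langle p_k,s_1,t_1,s_2,s_3,t_2,t_3,s_4,t_4\rangle$.
\end{example}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}
Every request is in exactly one list, and the lists have total length at most $2\,\msf(R)$. By Lemma~\ref{lem:split}, the walks are feasible, serve $R$, and have total length at most
\[
4\,\msf(R)+\frac2\lambda\sum_{r\in R}d(s_r,t_r)\ \le\ \big(172\sqrt{\lambda h}+2\big)\cdot\OPT .
\]
Here we used~\eqref{eq:flow} and Lemma~\ref{lem:count} with $\mu=\lambda$. To compute the forest, contract the depots to one vertex in $O(nm)$ time and find a minimum spanning tree with Prim's algorithm in $O(n^2)$ time. Listing and splitting take $O(n+m\lambda)$ time.
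\end{proof}

\section{The Guarantee for \HGR}\label{sec:hgr}

We now recall \HGR from~\cite{Luo23} and derive its guarantee from Lemma~\ref{lem:count}. A \emph{group} is a set of requests, and a \emph{cluster} is a family of disjoint groups. For a group $X$, let $\mst(X)$ be the weight of a minimum spanning tree on its origins plus that of one on its destinations. For a group or a cluster, let $\delta(\cdot)$ be the least value of $d(s_r,t_r)$ among its requests. Set
\[
w_1(X,X')=\mst(X\cup X')-\mst(X)-\mst(X'),\qquad w_2(X,X')=\delta(X)+\delta(X').
\]
For clusters $\calQ,\calQ'$, let $w(\calQ,\calQ')$ be the least of these values over all $X\in\calQ$ and $X'\in\calQ'$.

\medskip
\noindent\textbf{(I). Grouping.}
At first each request forms its own group and its own cluster. Round $i=1,\dots,g$, where $g=\lfloor\log\lambda\rfloor$, computes a perfect matching $M_i$ of the clusters of minimum $w$-weight and unites each matched pair. If the weight of a pair is attained by some $w_1(X,X')$, these two groups are also fused into $X\cup X'$. Let $\calP$ be the final set of groups. Each has at most $2^g\le\lambda$ requests.

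The matchings require that $2^g$ divide $n$. We ensure this by adding dummy requests that start and end at a depot, which leaves $\OPT$ unchanged and at most doubles $n$.

\medskip
\noindent\textbf{(II). Routing.}
Each $P\in\calP$ gets a walk $\mathbf w_P$ that visits its origins, crosses along a request attaining $\delta(P)$, and visits its destinations. The first and last parts are built from the two spanning trees, so the walk has length $\cost(\mathbf w_P)=O(\mst(P)+\delta(P))$. Next, \HGR finds a minimum forest $F$ connecting every group to a depot, where an edge may attach to a group at any of its origins. Each vehicle traverses its tree depth-first. On entering $P$ it makes five moves: it goes to the start of $\mathbf w_P$; serves $P$ along $\mathbf w_P$; returns to the start; passes the origins again in the same order, branching off to the children of $P$; and returns to its entry point.

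\begin{lemma}[The Cost of a Round]\label{lem:round}
For $1\le i\le g$ we have $w(M_i)\le86\sqrt{\lambda h/2^{i-1}}\cdot\OPT$.
\end{lemma}

\begin{proof}
Before round $i$, each cluster has $2^{i-1}$ requests. Represent it by a request of least ride length, and let $S$ be the set of representatives. By~\eqref{eq:flow}, Lemma~\ref{lem:count} applies to $S$ with $\mu=\lambda/2^{i-1}$. So it suffices to exhibit a perfect matching of weight at most $2\,\msf(S)$.

If $r\in X\in\calQ$ and $r'\in X'\in\calQ'$, then
\[
w(\calQ,\calQ')\le\min\{D(r,r'),\ d(s_r,t_r)+d(s_{r'},t_{r'})\}.
\]
Indeed, the first term bounds $w_1(X,X')$, because the edges $s_rs_{r'}$ and $t_rt_{r'}$ join the spanning trees of $X$ to those of $X'$. The second term bounds $w_2(X,X')$.

In each list $u_0,\dots,u_N$ of a minimum rooted forest for $S$, pair $u_N$ with $u_{N-1}$, then $u_{N-2}$ with $u_{N-3}$, and so on, using the first bound. If $N$ is odd, then $u_1=(s_1,t_1)$ is left over, and $d(s_1,t_1)\le D(u_0,u_1)$. As $|S|$ is even, the leftovers can be paired with each other, using the second bound. The weight of this matching is at most the total length of the lists.
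\end{proof}

The next lemma is a version of the telescoping bound of~\cite{Luo23}, proved here with a potential.

\begin{lemma}[The Cost of the Groups]\label{lem:groups}
$\sum_{P\in\calP}\big(\mst(P)+\delta(P)\big)\le\sum_{i=1}^g w(M_i)+2\,\OPT$.
\end{lemma}

\begin{proof}
Let $\Phi=\sum_X(\mst(X)+\delta(X))-\sum_\calQ\delta(\calQ)$, summed over the current groups and clusters. Initially $\Phi=0$. Consider a matched pair $\calQ,\calQ'$ whose weight is attained at $X,X'$. Uniting the clusters raises $\Phi$ by
\[
\max\{\delta(\calQ),\delta(\calQ')\}\le\max\{\delta(X),\delta(X')\}\le w_2(X,X').
\]
Fusing $X$ and $X'$, if this happens, adds a further $w_1(X,X')-\max\{\delta(X),\delta(X')\}$. In either case $\Phi$ grows by at most $w(\calQ,\calQ')$, so at the end $\Phi\le\sum_i w(M_i)$. Each final cluster has $2^g>\lambda/2$ requests, so the final clusters satisfy $\sum_\calQ\delta(\calQ)\le2\,\OPT$ by~\eqref{eq:flow}.
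\end{proof}

\begin{theorem}\label{thm:hgr}
\HGR outputs $m$ feasible walks that serve all requests and have total length $O(\sqrt{\lambda\log n})\cdot\OPT$. Its running time is $O(n^3\log\lambda+n^2\lambda^2\log\lambda)$ for $\lambda\ge2$, and $O(n^2)$ for $\lambda=1$.
\end{theorem}

\begin{proof}
The walks are feasible because the groups are served one at a time. We account for the routing as in~\cite{Luo23}. The optimal walks, shortcut to depots and pickups, connect every group to a depot, so $F$ weighs at most $\OPT$. Each edge of $F$ is driven twice, and each of the five moves inside $P$ costs at most $\cost(\mathbf w_P)$. By Lemmas~\ref{lem:groups} and~\ref{lem:round}, the total length is at most
\[
2\,\OPT+5\sum_{P\in\calP}\cost(\mathbf w_P)
\le O\Big(1+\sum_{i\ge1}\sqrt{\lambda h/2^{i-1}}\Big)\cdot\OPT=O(\sqrt{\lambda h})\cdot\OPT .
\]
A round evaluates $O(n^2)$ pairs of groups in $O(\lambda^2)$ time each. It then finds one minimum-weight perfect matching on at most $n$ vertices, which takes $O(n^3)$ time~\cite{Gabow90}. Building all the walks $\mathbf w_P$ takes $O(n\lambda^2)$ time, and the rest of the routing takes $O(n^2)$ time.
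\end{proof}

\section{Discussion}

The proof uses two properties of an optimal solution: its rides have total length at most $\lambda\cdot\OPT$, and odometer readings bound distances. The saving of $\sqrt{\log n}$ is visible in~\eqref{eq:tradeoff}. Only the short rides are counted scale by scale, while the long rides of all scales share one capacity budget.

We leave open whether the remaining factor $\sqrt{\log n}$ can be removed in polynomial time. It would also be interesting to know whether a similar count survives when riders have deadlines, since both algorithms reorder requests freely.

\begin{thebibliography}{GHNR10}

\bibitem[AA93]{AA93}
N.~Alon and Y.~Azar.
On-line Steiner trees in the Euclidean plane.
\emph{Discrete \& Computational Geometry}, 10, 1993.

\bibitem[CR98]{CR98}
M.~Charikar and B.~Raghavachari.
The finite capacity dial-a-ride problem.
In \emph{Proc.\ FOCS}, 1998.

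\bibitem[Few55]{Few55}
L.~Few.
The shortest path and the shortest road through $n$ points.
\emph{Mathematika}, 2, 1955.

\bibitem[FRT04]{FRT04}
J.~Fakcharoenphol, S.~Rao, and K.~Talwar.
A tight bound on approximating arbitrary metrics by tree metrics.
\emph{Journal of Computer and System Sciences}, 69(3), 2004.

\bibitem[Gab90]{Gabow90}
H.~N. Gabow.
Data structures for weighted matching and nearest common ancestors with linking.
In \emph{Proc.\ SODA}, 1990.

\bibitem[GHNR10]{GHNR10}
A.~Gupta, M.~Hajiaghayi, V.~Nagarajan, and R.~Ravi.
Dial a ride from $k$-forest.
\emph{ACM Transactions on Algorithms}, 6(2), 2010.

\bibitem[HR85]{HR85}
M.~Haimovich and A.~H.~G. Rinnooy Kan.
Bounds and heuristics for capacitated routing problems.
\emph{Mathematics of Operations Research}, 10(4), 1985.

\bibitem[IW91]{IW91}
M.~Imase and B.~M. Waxman.
Dynamic Steiner tree problem.
\emph{SIAM Journal on Discrete Mathematics}, 4(3), 1991.

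\bibitem[LFDG23]{Luo23}
K.~Luo, A.~M. Florio, S.~Das, and X.~Guo.
A hierarchical grouping algorithm for the multi-vehicle dial-a-ride problem.
\emph{Proc.\ VLDB Endowment}, 16, 2023. arXiv:2210.05000.

\bibitem[TZZ$^+$18]{Tong18}
Y.~Tong, Y.~Zeng, Z.~Zhou, L.~Chen, J.~Ye, and K.~Xu.
A unified approach to route planning for shared mobility.
\emph{Proc.\ VLDB Endowment}, 11, 2018.

\bibitem[ZTC19]{Zeng19}
Y.~Zeng, Y.~Tong, and L.~Chen.
Last-mile delivery made practical: An efficient route planning framework with theoretical guarantees.
\emph{Proc.\ VLDB Endowment}, 13, 2019.

\bibitem[ZX26a]{ZX26a}
J.~Zhao and M.~Xiao.
Improved approximations for dial-a-ride problems.
arXiv:2601.21652, 2026.

\bibitem[ZX26b]{ZX26b}
J.~Zhao and M.~Xiao.
Approximation and inapproximability of non-preemptive dial-a-ride.
arXiv:2610.30021, 2026.

\end{thebibliography}

\end{document}
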